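\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vrr}{\mathbf{r}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
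\newcommand{\de}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of sequential stability\\
for stochastic compressible Navier--Stokes equations\\
with viscosity vanishing on vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brze\'zniak, Dhariwal and Zatorska proved that weak martingale solutions of the stochastic compressible Navier--Stokes equations on the three-dimensional torus, with viscosity equal to the density, are sequentially stable. We give a short proof of their theorem. The momentum is compact because it solves a heat equation, and the continuity equation turns the stochastic integral into a continuous function of the paths. The theorem then reduces to the closedness of one set in a Polish space. The proof needs neither moment bounds nor any bound on the velocity gradient.
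\end{abstract}

\section{Introduction}

We consider a viscous gas on the torus $\dom=\mathbb{T}^3$ whose density $\vr\ge0$ and velocity $\vu$ obey
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t\vr+\Div(\vr\vu)=0,\\
&\de(\vr\vu)+\bigl[\Div(\vr\vu\otimes\vu)-\Div(\vr\nabla\vu)+\nabla\vr^\gamma\bigr]\de t=\vr\vf\,\de W
\end{aligned}
\right.
\qquad\text{in }(0,T)\times\dom .
\end{equation}
Here $\gamma\in(1,3)$, $W$ is a real Wiener process, and $\vf$ is a random vector field that does not depend on time. The viscosity vanishes with the density, so the equations do not control $\vu$ on the vacuum. The stability problem asks whether a sequence of solutions with uniform bounds has a subsequence converging to a solution.

For constant viscosity, stochastic forcing was treated by Feireisl, Maslowski and Novotn\'y \cite{FMN} and by Breit and Hofmanov\'a \cite{BH}; see also the book \cite{BFHbook}. The deterministic theory with degenerate viscosity rests on the entropy of Bresch and Desjardins \cite{BD}, which controls $\nabla\sqrt\vr$, and on the estimate of Mellet and Vasseur \cite{MV}, which improves the integrability of $\vr|\vu|^2$. Stability was proved in \cite{MV}, and existence by Vasseur and Yu \cite{VY} and by Li and Xin \cite{LX}.

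The stability theorem for \eqref{system} is due to Brze\'zniak, Dhariwal and Zatorska \cite{BDZ}. Their proof obtains compactness of $\vr\vu$ from the dissipation bound on $\sqrt\vr\,\nabla\vu$, Simon's theorems and the Aldous condition. It applies Jakubowski's theorem \cite{Jak} to five functions of the solution in a non-metrizable space, and recovers the relations between these functions on the new probability space. It then passes to the limit in each term in expectation, using a convergence theorem for stochastic integrals. Li and Zhang \cite{LZ} later constructed martingale solutions for the stress $\vr\,\mathbb{D}\vu$, also by means of Jakubowski's theorem.

Our proof replaces these steps by two identities. Write $\vm=\vr\vu$ and $\vq=\sqrt\vr\,\vu$. Since $\vr\nabla\vu=\nabla\vm-2\nabla\sqrt\vr\otimes\vq$, the momentum equation is a heat equation with constant coefficients:
\begin{equation}\label{heat}
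\de\vm=(\Delta\vm-\Div F)\,\de t+\vr\vf\,\de W,\qquad
F=F(\vr,\vm):=\vq\otimes\vq+2\nabla\sqrt\vr\otimes\vq+\vr^\gamma I .
\end{equation}
The flux $F$ is bounded in $L^\infty(0,T;L^1)$, so Duhamel's formula makes $\vm(t)$ compact in $L^1$ at every positive time. The second identity comes from the continuity equation:
\begin{equation}\label{parts}
\int_0^t\vr\,\de W=W(t)\vr(t)+\Div\int_0^tW\vm\,\de s .
\end{equation}
Its right-hand side is a continuous function of the paths. Thus \eqref{system} can be read path by path, and we show that its solutions with a prescribed bound form a closed subset of a Polish space. The classical Skorokhod theorem then carries the equations to the new probability space and to the limit in one step.

Several ingredients are borrowed. Removing the noise with the continuity equation is the idea of \cite{FMN}, which follows the pathwise approach of Bensoussan and Temam \cite{BT}; see also \cite[Section 3.2]{BFH}. Those works differentiate the noise coefficient, whereas we keep $\vf$ outside the integral. The treatment of the vacuum in Lemma~\ref{lem-static}(b) is a version of the argument of \cite{MV}. Carrying a random bound through Skorokhod's theorem is a known device; compare \cite{FL}. The expression of the viscous term in \eqref{heat} is the one that defines weak solutions in \cite{MV,BDZ}, and parabolic smoothing is a familiar tool for such systems, for example in Haspot's work \cite{Ha1,Ha2}. We have not seen it used in place of the dissipation bound in the stability argument.

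Section~\ref{sec-main} states the result. Section~\ref{sec-apriori} contains three estimates, Section~\ref{sec-compact} the compactness argument, and Section~\ref{sec-mart} the end of the proof. The textbook results from probability that we use are stated in the Appendix.

\section{The main result}\label{sec-main}

Fix $T>0$, $\gamma\in(1,3)$ and $\delta\in(0,1)$. Spaces of functions of $x$ are taken over $\dom$, with scalar, vector or matrix values. We write $\|\cdot\|_a$ for the $L^a$ norm and $\langle\cdot,\cdot\rangle$ for the pairing of distributions. Put $H=H^{-4}(\dom)$. The space $L^1$ embeds continuously in $H^{-2}$, hence compactly in $H$. Stochastic bases satisfy the usual conditions.

Suppose that $\vr\ge0$ and $\vm$ are integrable, $\sqrt\vr\in H^1$, and $\vm=0$ a.e.\ on $\{\vr=0\}$. We then set $\vu=\vm/\vr$ on $\{\vr>0\}$ and $\vu=0$ elsewhere, define $F$ by \eqref{heat}, and put
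\[
\En(\vr,\vm)=\|\sqrt\vr\|_{H^1}^2+\int_\dom\vr|\vu|^{2+\delta}\,\de x .
\]
For all other pairs in $H\times H$ we put $\En=\infty$.

The notion of solution is that of \cite[Definition 2.3]{BDZ}, with the convective term, the pressure and the term $\nabla\vr\otimes\vu=2\nabla\sqrt\vr\otimes\vq$ collected in $F$.

\begin{definition}[Martingale solution]\label{def-sol}
Let $W$ be a real Wiener process on a stochastic basis $U=(\Omega,\mathcal F,\Prob,\mathbb F)$, and let $\vf$ be $\mathcal F_0$-measurable with values in $L^2$. We call $(U,W,\vr,\vu)$ a martingale solution of \eqref{system} with force $\vf$ and initial data $\vr^0,\vm^0$ if:
\begin{itemize}
\item[(i)] $\vr\ge0$ is progressively measurable with continuous paths in $L^\gamma$;
\item[(ii)] $\vr\vu$ agrees a.e.\ with a progressively measurable process $\vm$ that has weakly continuous paths in $L^{3/2}$;
\item[(iii)] for all $\phi\in W^{1,\infty}$, $\bpsi\in W^{2,\infty}$ and $t\in[0,T]$, almost surely,
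\begin{align}
\langle\vr(t),\phi\rangle&=\langle\vr^0,\phi\rangle+\int_0^t\langle\vm,\nabla\phi\rangle\,\de s,\label{weak1}\\
\langle\vm(t),\bpsi\rangle&=\langle\vm^0,\bpsi\rangle+\int_0^t\bigl(\langle\vm,\Delta\bpsi\rangle+\langle F,\nabla\bpsi\rangle\bigr)\de s+\int_0^t\langle\vr\vf,\bpsi\rangle\,\de W.\label{weak2}
\end{align}
\end{itemize}
\end{definition}

Let $(U_n,W_n,\vr_n,\vu_n)$ be martingale solutions with forces $\vf_n$ and initial data $\vr_n^0,\vm_n^0$. We write $\Prob_n$ and $\E_n$ for probability and expectation on $U_n$.

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item[(a)] All $\vf_n$ have the law of one $L^2$-valued random variable $\vf$.
\item[(b)] $\displaystyle\lim_{R\to\infty}\sup_n\Prob_n\Bigl(\operatorname*{ess\,sup}_{t\in[0,T]}\En(\vr_n(t),\vm_n(t))>R\Bigr)=0$.
\item[(c)] There are random variables $\vr^0\in L^\gamma$ and $\vm^0\in L^{3/2}$ such that $\vr_n^0\to\vr^0$ and $\vm_n^0\to\vm^0$ in law on $H$.
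\end{itemize}
\end{assumption}

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold. Along a subsequence, there are copies $(\wt\vr_n,\wt\vm_n,\wt W_n,\wt\vf_n)$ in law of $(\vr_n,\vm_n,W_n,\vf_n)$, all defined on one stochastic basis $\wt U$, and a martingale solution $(\wt U,\wt W,\wt\vr,\wt\vu)$ with force $\wt\vf$, with the following properties.
\begin{itemize}
\item[(i)] Almost surely, $\wt W_n\to\wt W$ uniformly, $\wt\vf_n\to\wt\vf$ in $L^2$, and
\begin{equation}\label{conv}
\begin{aligned}
\wt\vr_n&\to\wt\vr&&\text{in }C([0,T];L^a),\\
\sqrt{\wt\vr_n}&\to\sqrt{\wt\vr}&&\text{in }C([0,T];L^{2a})\cap C_w([0,T];H^1),\\
\wt\vm_n&\to\wt\vm&&\text{in }L^r(0,T;L^\alpha)\cap C_w([0,T];L^{3/2}),\\
\wt\vr_n^{\,1/p}\wt\vu_n&\to\wt\vr^{\,1/p}\wt\vu&&\text{in }L^r(0,T;L^p)
\end{aligned}
\end{equation}
for all $a\in[1,3)$, $r\in[1,\infty)$, $\alpha\in[1,\frac32)$ and $p\in[2,2+\delta)$. The last three sequences also converge weakly$^*$ in $L^\infty(0,T;H^1)$, $L^\infty(0,T;L^{3/2})$ and $L^\infty(0,T;L^p)$, respectively.
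\item[(ii)] $\Law(\wt\vr(0))=\Law(\vr^0)$, $\Law(\wt\vr\wt\vu(0))=\Law(\vm^0)$ and $\Law(\wt\vf)=\Law(\vf)$.
\item[(iii)] Let $\Phi$ be one of the functionals $\int\vr^\gamma$, $\int|\nabla\sqrt\vr|^2$ and $\int\vr|\vu|^p$ with $p>1$. For every $k\ge1$,
\[
\wt\E\sup_t\Phi(\wt\vr(t),\wt\vm(t))^k\le\liminf_n\E_n\sup_t\Phi(\vr_n(t),\vm_n(t))^k .
\]
\end{itemize}
\end{theorem}

Convergence in $C_w$ means that the pairing with each element of the dual space converges uniformly in time.

\begin{remark}
Theorem~\ref{thm} contains \cite[Theorem 2.5]{BDZ}. Assumption 2.4 of that paper bounds the expectations of the suprema in time of
\[
\int_\dom\vr_n^\gamma,\qquad \int_\dom\vr_n|\nabla\log\vr_n|^2=4\|\nabla\sqrt{\vr_n}\|_2^2,\qquad\int_\dom\vr_n|\vu_n|^{2+\delta}.
\]
Since $\vr_n\le1+\vr_n^\gamma$, Chebyshev's inequality gives (b). There $\vf_n=\vf\in L^3$, which gives (a). The initial data converge strongly in $L^\gamma$ and weakly in $L^{3/2}$, hence in $H$, which gives (c). By (ii) and (iii), the data of the limit inherit the moment bounds required in \cite[Assumptions 2.1 and 2.2]{BDZ}.

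The convergences \eqref{conv} include those that give the theorem its meaning in \cite[Sections 4 and 5]{BDZ}. In particular, with $p=2$ they show that the convective term converges in $L^1((0,T)\times\dom)$ and that the viscous term $\Delta\wt\vm_n-2\Div(\nabla\sqrt{\wt\vr_n}\otimes\wt\vq_n)$ converges in distributions.
\end{remark}

\begin{remark}
A random force has to be moved to the new probability space together with the solution, a point left implicit in \cite{BDZ}. If $\vf$ is deterministic, then $\wt\vf_n=\wt\vf=\vf$. As in \cite{BDZ}, the uniform bounds are hypotheses of the theorem; their formal derivation is in Section 3 of that paper. We do not treat the extensions to time-dependent $\vf$ and infinite-dimensional noise, which are mentioned without proof in \cite[Remark 2.8]{BDZ}.
\end{remark}

\section{A priori estimates}\label{sec-apriori}

Constants $C_R$ depend only on $R$, $T$, $\gamma$ and $\delta$. We will use that the Fourier coefficients generate the Borel $\sigma$-field of $L^a$ for $1\le a<\infty$, since Fej\'er means converge in norm.

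\subsection{Estimates at a fixed time}

Let $\En(\vr,\vm)\le R$. For a measurable set $A\subset\dom$ and $2\le p<2+\delta$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_A\vr|\vu|^p\,\de x\le\Bigl(\int_A\vr\,\de x\Bigr)^{1-\frac p{2+\delta}}R^{\frac p{2+\delta}} .
\end{equation}
Using also $H^1\subset L^6$, $\vm=\sqrt\vr\,\vq$ and $\gamma<3$, we obtain
\begin{equation}\label{bounds}
\|\vr\|_3+\|\vq\|_2+\|\vm\|_{3/2}+\|F\|_1\le C_R .
\end{equation}

\begin{lemma}\label{lem-static}
Let $(\vr_n,\vm_n)\to(\vr,\vm)$ in $H\times H$, with $\En(\vr_n,\vm_n)\le R$.
\begin{itemize}
\item[(a)] For $1\le a<3$ we have $\vr_n\to\vr$ in $L^a$, $\sqrt{\vr_n}\to\sqrt\vr$ in $L^{2a}$ and weakly in $H^1$, and $\vm_n\to\vm$ weakly in $L^{3/2}$. Moreover, $\En$ and the functionals $\Phi$ of Theorem~\ref{thm} are lower semicontinuous along the sequence.
\item[(b)] If in addition $\vm_n\to\vm$ in $L^1$, then $\vr_n^{1/p}\vu_n\to\vr^{1/p}\vu$ in $L^p$ for $2\le p<2+\delta$, and $F(\vr_n,\vm_n)\to F(\vr,\vm)$ weakly in $L^1$.
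\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-static}]
(a) By Rellich's theorem, every subsequence of $\sqrt{\vr_n}$ has a further subsequence that converges weakly in $H^1$ and strongly in $L^{2a}$. The limit is nonnegative and its square is $\vr$. This proves the assertions involving only the density. The weak convergence of $\vm_n$ follows from \eqref{bounds}.

Let $p>1$, with conjugate exponent $p'$, and put $\vrr_n=\vr_n^{1/p}\vu_n$. Suppose that $\ell=\liminf\|\vrr_n\|_p^p$ is finite, as it is for $p=2+\delta$. Along a subsequence, $\vrr_n\to\vrr$ weakly in $L^p$ with $\|\vrr\|_p^p\le\ell$. Since $\vm_n=\vr_n^{1/p'}\vrr_n$ and $\vr_n^{1/p'}\to\vr^{1/p'}$ in $L^{p'}$, we get $\vm=\vr^{1/p'}\vrr$. Hence $\vm$ vanishes on $\{\vr=0\}$, and $\int\vr|\vu|^p=\int_{\{\vr>0\}}|\vrr|^p\le\ell$.

(b) It suffices to consider a subsequence along which $\vr_n$ and $\vm_n$ converge a.e. On $\{\vr>0\}$ we then have $\vrr_n\to\vr^{1/p}\vu$ a.e. The functions $|\vrr_n|^p$ are uniformly integrable by \eqref{holder} and \eqref{bounds}, so Vitali's theorem gives convergence in $L^p(\{\vr>0\})$. On $A=\{\vr=0\}$ we have $\int_A\vr_n\to0$, so $\int_A|\vrr_n|^p\to0$ by \eqref{holder}. This proves the first claim. In particular $\vq_n\to\vq$ in $L^2$. As $\nabla\sqrt{\vr_n}$ converges weakly in $L^2$ and $\vr_n$ strongly in $L^\gamma$, the second claim follows.
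\end{proof}

Consider a path $(\vr,\vm)\in C([0,T];H)^2$ with $\En\le R$ at almost every time. By part (a), $\En\le R$ at every time, and
\begin{equation}\label{paths}
\vr\in C([0,T];L^a)\ \ (a<3),\qquad\sqrt\vr\in C_w([0,T];H^1),\qquad\vm\in C_w([0,T];L^{3/2}).
\end{equation}
In particular $\vu$ and $F$ have representatives that are measurable in $(t,x)$.

\subsection{The stochastic integral}

For $(\vr,\vm,w)\in C([0,T];H)^2\times C([0,T])$ define
\[
Z(t)=w(t)\vr(t)+\Div\int_0^tw(s)\vm(s)\,\de s,\qquad
[Z]=\sup_{0\le s<t\le T}\frac{\|Z(t)-Z(s)\|_2}{(t-s)^{1/4}}\in[0,\infty].
\]
The map $(\vr,\vm,w)\mapsto Z\in C([0,T];H^{-5})$ is continuous. Therefore $[Z]$ is a lower semicontinuous function of $(\vr,\vm,w)$. So is $\sup_t\En(\vr(t),\vm(t))$, by Lemma~\ref{lem-static}(a).

\begin{lemma}\label{lem-ito}
Let $W$ be a Wiener process on a stochastic basis. Let $(\vr,\vm)$ be a continuous adapted process in $H\times H$ such that $\sup_t\En<\infty$ and $\partial_t\vr+\Div\vm=0$ almost surely. Define $Z$ with $w=W$.
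\begin{itemize}
\item[(a)] If $\vf$ is $\mathcal F_0$-measurable with values in $L^2$ and $\bpsi\in L^\infty$, then almost surely
\[
\int_0^t\langle\vr\vf,\bpsi\rangle\,\de W=\langle\vf Z(t),\bpsi\rangle,\qquad t\in[0,T].
\]
\item[(b)] For all $R,L>0$ we have $\Prob([Z]>L)\le\Prob(\sup_t\En>R)+C_RL^{-6}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-ito}]
By \eqref{paths}, $\vr$ is a continuous adapted process in $L^2$, so the $L^2$-valued It\^o integral $\int_0^t\vr\,\de W$ exists. For smooth $\phi$, the process $\langle\vr,\phi\rangle$ is $C^1$ in time with derivative $\langle\vm,\nabla\phi\rangle$. It\^o's product rule gives
\[
\int_0^t\langle\vr,\phi\rangle\,\de W=W(t)\langle\vr(t),\phi\rangle-\int_0^tW\langle\vm,\nabla\phi\rangle\,\de s=\langle Z(t),\phi\rangle .
\]
Letting $\phi$ run through the trigonometric basis, we find $Z=\int_0^\cdot\vr\,\de W$, which is \eqref{parts}.

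Both $Z(t)$ and the integral in (a) have continuous adapted integrands, so they are limits in probability of their left-point Riemann sums. Pairing the sums for $Z(t)$ with $\vf\cdot\bpsi\in L^2$ gives the sums for the integral in (a). This proves (a).

For (b), choose $c_R$ such that $\En\le R$ implies $\|\vr\|_2\le c_R$, and let $\tau=T\wedge\inf\{t:\|\vr(t)\|_2>c_R\}$. The process $Z(\cdot\wedge\tau)$ is an It\^o integral whose integrand has norm at most $c_R$. Theorem~\ref{thm-bdg} gives $\E[Z(\cdot\wedge\tau)]^6\le C_R$. Since $\tau=T$ on $\{\sup_t\En\le R\}$, Chebyshev's inequality proves (b).
\end{proof}

\subsection{Smoothing of the momentum}

We now state the equations path by path. Consider the Polish space
\[
\X=C([0,T];H)\times C([0,T];H)\times C([0,T])\times L^2\times[0,\infty).
\]
Let $\Sol$ be the set of all $X=(\vr,\vm,w,\vf,K)\in\X$ such that
\begin{equation}\label{S1}
w(0)=0,\qquad\sup_t\En(\vr(t),\vm(t))\le K,\qquad[Z]\le K,
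\end{equation}
and, for every $t\in[0,T]$, in the sense of distributions,
\begin{equation}\label{S2}
\vr(t)=\vr(0)-\int_0^t\Div\vm\,\de s,\qquad
\vm(t)=\vm(0)+\int_0^t(\Delta\vm-\Div F)\,\de s+\vf Z(t).
\end{equation}
By \eqref{S1} we have $Z(0)=0$ and $Z(t)\in L^2$, so $\vf Z(t)\in L^1$. All terms in \eqref{S2} belong to $H$.

Let $P_\tau=e^{\tau\Delta}$. For $\tau>0$ it maps $H$ continuously into $L^1$. It acts on periodic functions by convolution with the Gaussian kernel, so
\begin{equation}\label{kernel}
\|\nabla^jP_\tau g\|_1\le C\tau^{-j/2}\|g\|_1,\qquad j=0,1,2.
\end{equation}

\begin{lemma}\label{lem-heat}
If $X\in\Sol$ and $K+\|\vf\|_2\le R$, then
\[
\|\vm(t)-P_h\vm(t-h)\|_1\le C_Rh^{1/4},\qquad0<h\le t\le T .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-heat}]
Fix $t$ and put $\vg(s)=\vf\,(Z(s)-Z(t))$ for $s\le t$. Then $\|\vg(s)\|_1\le R^2(t-s)^{1/4}$. By \eqref{S2}, the function $\vv=\vm-\vg$ is Lipschitz in $H$ and satisfies
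\[
\partial_s\vv-\Delta\vv=\Delta\vg-\Div F,\qquad\vv(t)=\vm(t).
\]
Solving this equation on $[t-h,t]$ for each Fourier coefficient gives Duhamel's formula
\[
\vm(t)-P_h\vm(t-h)=-P_h\vg(t-h)+\int_{t-h}^tP_{t-s}\bigl(\Delta\vg(s)-\Div F(s)\bigr)\de s .
\]
By \eqref{kernel} and \eqref{bounds}, the $L^1$ norm of the right-hand side is at most
\[
C_Rh^{1/4}+C_R\int_0^h\bigl(\tau^{-3/4}+\tau^{-1/2}\bigr)\de\tau\le C_Rh^{1/4}.\qedhere
\]
\end{proof}

\section{Compactness}\label{sec-compact}

\subsection{Convergence of the nonlinear terms}

The following statement is deterministic.

\begin{proposition}\label{prop}
Let $X_n\in\Sol$ converge to $X$ in $\X$. Then $X\in\Sol$, and all the convergences in Theorem~\ref{thm}(i) hold for $X_n$ and $X$. In particular, $\Sol$ is closed.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop}]
Choose $R$ with $K_n+\|\vf_n\|_2\le R$ for all $n$. The limit satisfies \eqref{S1} by lower semicontinuity.

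If $t_n\to t$, then $(\vr_n,\vm_n)(t_n)\to(\vr,\vm)(t)$ in $H\times H$, so Lemma~\ref{lem-static}(a) applies to this sequence. Together with the continuity of the limit paths, this gives the convergences in \eqref{conv} that are uniform in time.

Now fix $t>0$. For $0<h\le t$, the sequence $P_h\vm_n(t-h)$ converges in $L^1$. Hence Lemma~\ref{lem-heat} gives
\[
\limsup_{n,k\to\infty}\|\vm_n(t)-\vm_k(t)\|_1\le2C_Rh^{1/4}.
\]
Letting $h\to0$, we obtain $\vm_n(t)\to\vm(t)$ in $L^1$, and by \eqref{bounds} also in $L^\alpha$ for $\alpha<\frac32$. Lemma~\ref{lem-static}(b) now yields, for every $t>0$,
\[
\vr_n^{1/p}\vu_n(t)\to\vr^{1/p}\vu(t)\ \text{ in }L^p,\qquad F_n(t)\to F(t)\ \text{ weakly in }L^1 .
\]
The bounds \eqref{holder} and \eqref{bounds} are uniform in $n$ and $t$. Dominated convergence in time therefore gives the rest of \eqref{conv}, and the uniform bounds give the weak$^*$ convergences.

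It remains to pass to the limit in \eqref{S2}, tested with a smooth function. The linear terms converge, and so does the term with $F_n$, again by dominated convergence. Finally, $Z_n(t)$ is bounded in $L^2$ and tends to $Z(t)$ in $H^{-5}$, so it converges weakly in $L^2$. Since $\vf_n\to\vf$ in $L^2$, we get $\vf_nZ_n(t)\to\vf Z(t)$ weakly in $L^1$.
\end{proof}

\subsection{Tightness}

We return to the solutions of Theorem~\ref{thm}. Their paths $(\vr_n,\vm_n)$ are continuous in $H\times H$. Define $Z_n$ with $w=W_n$, and put
\[
K_n=\max\Bigl\{\sup_t\En(\vr_n(t),\vm_n(t)),\,[Z_n]\Bigr\},\qquad X_n=(\vr_n,\vm_n,W_n,\vf_n,K_n).
\]
The variable $K_n$ is measurable, being a lower semicontinuous function of the paths.

\begin{lemma}\label{lem-tight}
Almost surely $X_n\in\Sol$, and the laws of $X_n$ are tight on $\X$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-tight}]
Take trigonometric test functions and rational times in \eqref{weak1}. By continuity in time, the first equation in \eqref{S2} holds almost surely for all $t$. As noted before \eqref{paths}, the essential supremum in Assumption~\ref{ass}(b) is a supremum. So Lemma~\ref{lem-ito} applies. Its part (b), with first $R$ and then $L$ large, shows that $(K_n)$ is bounded in probability. Its part (a) turns \eqref{weak2} into the second equation in \eqref{S2}. Thus $X_n\in\Sol$ almost surely.

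The laws of $W_n$ and of $\vf_n$ do not depend on $n$. Given $\varepsilon>0$, we can therefore find a compact set $\mathcal C\subset C([0,T])\times L^2\times[0,\infty)$ that contains $(W_n,\vf_n,K_n)$ with probability at least $1-\varepsilon$, for every $n$. On the set $\{X\in\Sol:(w,\vf,K)\in\mathcal C\}$ we have $K+\|\vf\|_2\le R$ for some $R$. By \eqref{bounds}, \eqref{S1} and \eqref{S2}, its elements satisfy
\[
\|\vr(t)\|_1+\|\vm(t)\|_1\le C_R,\qquad\|\vr(t)-\vr(s)\|_H+\|\vm(t)-\vm(s)\|_H\le C_R|t-s|^{1/4}.
\]
Since $L^1$ embeds compactly in $H$, this set is relatively compact in $\X$ by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{The limit is a martingale solution}\label{sec-mart}

\begin{proof}[Proof of Theorem \ref{thm}]
\textbf{Step 1. Convergence.} By Lemma~\ref{lem-tight} and Theorem~\ref{thm-skor}, along a subsequence there are random variables $\wt X_n$ with the laws of $X_n$ that converge almost surely in $\X$ to some $\wt X=(\wt\vr,\wt\vm,\wt W,\wt\vf,\wt K)$. The set $\Sol$ is closed, hence Borel, so $\wt X_n\in\Sol$ almost surely. After a null set is discarded, Proposition~\ref{prop} applies at every sample point. It gives assertion (i) and $\wt X\in\Sol$.

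\medskip\noindent
\textbf{Step 2. The stochastic basis.} For $X\in\X$ let $Y_s(X)=\bigl((\vr,\vm,w)|_{[0,s]},\vf\bigr)$. Let $s\le t$, $\xi\in\mathbb R$, and let $\Psi$ be bounded and continuous. Since $Y_s(X_n)$ is measurable at time $s$ on $U_n$,
\[
\E_n\bigl[\Psi(Y_s(X_n))\,e^{i\xi(W_n(t)-W_n(s))}\bigr]=e^{-\xi^2(t-s)/2}\,\E_n\Psi(Y_s(X_n)).
\]
Both sides are expectations of bounded continuous functions of $X_n$, so the same identity holds for $\wt X$. Thus $\wt W$ is a Wiener process for the filtration $\sigma(Y_s(\wt X))$, $s\in[0,T]$. As its paths are continuous, it remains one for the usual augmentation $\wt{\mathbb F}$ of this filtration. This defines $\wt U$. By construction, $(\wt\vr,\wt\vm)$ is adapted and $\wt\vf$ is $\wt{\mathcal F}_0$-measurable.

\medskip\noindent
\textbf{Step 3. The equations.} By \eqref{paths}, $\wt\vr$ is continuous in $L^\gamma$ and $\wt\vm$ is weakly continuous in $L^{3/2}$. Their Fourier coefficients are continuous and adapted, so both processes are progressively measurable in these spaces. Choose representatives measurable in $(\omega,t,x)$, and let $\wt\vu$ be $\wt\vm/\wt\vr$ on $\{\wt\vr>0\}$ and zero elsewhere. Since $\En$ is finite along the paths, $\wt\vm=\wt\vr\wt\vu$ at every time.

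The functions $\wt\vr$, $\wt\vm$, $F(\wt\vr,\wt\vm)$ and $\wt\vf\wt Z$ are bounded in $L^1$ uniformly in time. By mollification and dominated convergence, \eqref{S2} may therefore be tested with any $\phi\in W^{1,\infty}$ and $\bpsi\in W^{2,\infty}$. Lemma~\ref{lem-ito}(a), now applied on $\wt U$, identifies $\langle\wt\vf\wt Z(t),\bpsi\rangle$ with $\int_0^t\langle\wt\vr\,\wt\vf,\bpsi\rangle\,\de\wt W$. We obtain \eqref{weak1} and \eqref{weak2} with initial data $\wt\vr(0),\wt\vm(0)$. So $(\wt U,\wt W,\wt\vr,\wt\vu)$ is a martingale solution.

\medskip\noindent
\textbf{Step 4. The data and the bounds.} The law of $(\wt\vr(0),\wt\vm(0),\wt\vf)$ on $H\times H\times L^2$ is the limit of the laws of $(\vr_n^0,\vm_n^0,\vf_n)$. Assumption~\ref{ass}(a) and (c) then give (ii), because the laws on $L^\gamma$ and $L^{3/2}$ are determined by the Fourier coefficients. By Lemma~\ref{lem-static}(a), the function $X\mapsto\sup_t\Phi(\vr(t),\vm(t))^k$ is lower semicontinuous on $\Sol$. Fatou's lemma and the equality of the laws of $\wt X_n$ and $X_n$ give (iii).
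\end{proof}

\appendix
\section{Stochastic preliminaries}

The first result combines the theorems of Prokhorov and Skorokhod \cite{Bil}.

\begin{theorem}\label{thm-skor}
Every Borel probability measure on a Polish space is tight. Every tight sequence of such measures has a subsequence whose members are the laws of random variables that are defined on one probability space and converge almost surely.
\end{theorem}

The second combines the Burkholder--Davis--Gundy inequality with Kolmogorov's continuity criterion \cite{DZ,RY}.

\begin{theorem}\label{thm-bdg}
Let $G$ be a progressively measurable process in a separable Hilbert space with $\|G\|\le c$, and let $M(t)=\int_0^tG\,\de W$. Then $\E\|M(t)-M(s)\|^6\le Cc^6|t-s|^3$. Consequently, for every $\kappa\in(0,\frac13)$,
\[
\E\Bigl(\sup_{0\le s<t\le T}\frac{\|M(t)-M(s)\|}{(t-s)^\kappa}\Bigr)^6\le C(\kappa,T)\,c^6 .
\]
\end{theorem}

\end{document}
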